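\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=25mm,headheight=14pt,footskip=24pt]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[unicode,hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Sing}{Sing}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A formula for nef-partitions of weighted complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Przyjalkowski and Shramov on the existence
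of nef-partitions for smooth well formed Fano and Calabi--Yau weighted complete
intersections. The partition is read off from the partial products of the weights
and of the composite degrees.
\end{abstract}

\maketitle

\section{Introduction}

Mirror constructions for complete intersections in toric varieties start by
distributing the boundary divisors among the equations. Such a distribution, called a
nef-partition, is the input both for Borisov's mirror families of Calabi--Yau
varieties~\cite{Bor} and for Givental's Landau--Ginzburg models~\cite{Giv}.
When the ambient variety is a weighted projective space, the notion is purely
arithmetic.

\begin{definition}[{cf.\ \cite[Definition 1.1]{PSnef}}]
Consider a weighted complete intersection of multidegree $(d_1,\ldots,d_k)$
in $\PP(a_0,\ldots,a_N)$. A decomposition
\[
 \{0,\ldots,N\}=I_0\sqcup I_1\sqcup\ldots\sqcup I_k
\]
is a \emph{nef-partition} if $\sum_{i\in I_j}a_i=d_j$ for $j=1,\ldots,k$.
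The \emph{residual block} $I_0$ may be empty. If $a_i=1$ for some $i\in I_0$,
the nef-partition is said to be \emph{nice}.
\end{definition}

For a Fano variety, a nice nef-partition lets one write Givental's model as a Laurent
polynomial~\cite{Prz11}, whose Newton polytope corresponds to a toric degeneration of
the variety~\cite{ILP}. This led to the conjecture that nice nef-partitions always
exist in the smooth well formed Fano case. It was confirmed for intersections of
Cartier divisors in~\cite{Prz11}, in codimension two in~\cite{PSnef}, and under a
divisibility assumption on the weights in~\cite[Theorem 1.10]{Ovc}.
Przyjalkowski and Shramov have recently settled the general case.

\begin{theorem}[{\cite[Theorem 1.3]{PS}}]\label{thm:main}
Let $X$ be a smooth well formed weighted complete intersection that is Fano or
Calabi--Yau. Then $X$ has a nef-partition with $a_i=1$ for all $i\in I_0$.
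The block $I_0$ is nonempty in the Fano case and empty in the Calabi--Yau case.
\end{theorem}

From this they deduce that all Fano varieties of this kind have weak Landau--Ginzburg
models satisfying the toric condition~\cite[Corollary 1.4]{PS}. The purpose of the
present note is to give a simpler proof of Theorem~\ref{thm:main}.

The proof in~\cite{PS}, which is the only one we know of, runs as follows. One passes
to a general member of the family and eliminates coordinates until no weight equals a
degree. It then suffices to place the weights greater than~$1$ in blocks with sums at
most $d_1,\ldots,d_k$, because weights equal to~$1$ can fill the gaps. This is done by a
greedy algorithm, whose failure is excluded in two stages. An induction on~$k$ shows that
a failed run leaves two or more weights in each block. A contradiction is then obtained
from products of values of an auxiliary function $H$, equal to $n$ at odd $n$ and
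to $9n/8$ at even~$n$. The required inequality for $H$ takes a case analysis and a
second induction.

We write down the blocks directly instead. Cancel equal weights and degrees in pairs.
Among the numbers that are left, let $a_1\ge a_2\ge\ldots$ be the weights greater
than~$1$, and let $d_1\ge d_2\ge\ldots$ be the degrees that are \emph{composite}.
Then $a_i$ goes to the block of $d_j$, where $j$ is determined by
\begin{equation}\label{eq:rule}
 d_1\cdots d_{j-1}\le a_1\cdots a_{i-1}<d_1\cdots d_j.
\end{equation}
A divisibility lemma shows that $j$ exists and that $a_i\le d_j/2$. This settles
the blocks with one or two weights. In a longer block, \eqref{eq:rule} makes the product
of all weights but the last smaller than~$d_j$, and this bounds their sum.
Neither induction is needed, and neither is the function~$H$: its role is to accommodate
two weights~$2$ in a block of capacity~$5$, whereas we put no such weights in blocks
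of prime capacity. The cancellation is carried out on the numbers alone, so the
variety is never changed.

Several ingredients come from earlier work. We take from~\cite{PS} the reduction to a
packing problem, the idea of attacking it through products, and the observation that
a degree which is a sum of weights not less than~$a$, but is not itself a weight, is at
least~$2a$. Proposition~\ref{prop:regular} is a reformulation of a known
condition, see~\cite[Proposition 2.17]{Ovc} and~\cite[Proposition 2.2]{PS}.
Lemma~\ref{lem:products} refines~\cite[Lemma 3.1(ii),(iii)]{PSbounds}
and is proved by the same count of prime powers; cf.\ also~\cite[Lemma 3.3]{PS}.
The new points are the rule~\eqref{eq:rule} and the omission of prime degrees.
The only results used without proof are the two standard geometric facts in
Proposition~\ref{prop:standard}.

\medskip
Section~\ref{sec:preliminaries} translates smoothness into a counting inequality for
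weights and degrees. Section~\ref{sec:arithmetic} shows that this inequality
makes~\eqref{eq:rule} work, and \S\ref{sec:proof} derives Theorem~\ref{thm:main}.

\subsection*{Conventions and notation}

All varieties are complex. Weights and degrees are always counted with multiplicity.
Empty products equal~$1$ and empty sums equal~$0$. An integer is \emph{composite} if it
is a product of two integers greater than~$1$.

\section{Preliminaries}\label{sec:preliminaries}

General references for this section are~\cite{Dol} and~\cite{IF}. Put
\[
 \PP=\PP(a_0,\ldots,a_N)=\operatorname{Proj}\CC[x_0,\ldots,x_N],
\]
where $x_i$ has degree $a_i\ge1$. Throughout, $X\subset\PP$ is a \emph{weighted complete
intersection} of multidegree $(d_1,\ldots,d_k)$ and of positive dimension. Thus its ideal
has homogeneous generators $f_1,\ldots,f_k$ that form a regular sequence, with
$\deg f_j=d_j$. One calls $X$ \emph{well formed} if no $N$ of the weights share a prime
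factor and $X\cap\Sing\PP$ has codimension at least~$2$ in~$X$. For smooth $X$, the terms
\emph{Fano} and \emph{Calabi--Yau} mean that $-K_X$ is ample and trivial, respectively.
We set
\[
 i_X=\sum_{i=0}^N a_i-\sum_{j=1}^k d_j.
\]
For a nonempty set $I\subset\{0,\ldots,N\}$, let $\PP_I\subset\PP$ be the locus where
all $x_i$ with $i\notin I$ vanish.

\begin{proposition}\label{prop:standard}
Suppose that $X$ is smooth and well formed.
\begin{itemize}
\item[(i)] If the weights $a_i$, $i\in I$, have a common divisor greater than~$1$,
then $X\cap\PP_I=\varnothing$.
\item[(ii)] If $X$ is Fano, then $i_X>0$. If $X$ is Calabi--Yau, then $i_X=0$.
\end{itemize}
\end{proposition}

Assertion~(i) holds because such a $\PP_I$ lies in $\Sing\PP$ by~\cite[5.15]{IF}, while
$X$ avoids $\Sing\PP$ by~\cite[Proposition 2.11]{PSbounds}. Assertion~(ii) comes from the
adjunction formula $\omega_X\cong\mathcal O_X(-i_X)$ of~\cite[Theorem 3.3.4]{Dol}
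and~\cite[6.14]{IF}, which applies since $X$ is
quasi-smooth by~\cite[Corollary 2.14]{PSbounds}.

\begin{definition}\label{def:regular}
A finite collection of positive integers $a_i$ (weights) and a finite collection of
positive integers $d_j$ (degrees) form a \emph{strictly regular pair} if
\begin{equation}\label{eq:count}
 \#\{i\mid a_i\in S\}\le\#\{j\mid d_j\in S\}
\end{equation}
for every integer $q\ge2$ and every set $S\subset\{q,2q,3q,\ldots\}$ closed under addition.
\end{definition}

The term is taken from~\cite[Definition 2.16]{Ovc}, which strengthens the notion of a
regular pair due to Pizzato, Sano and Tasin~\cite[Definition 4.1]{PST}. In~\cite{Ovc},
and likewise in~\cite{PS}, one asks that any $r$ weights with a common divisor greater
than~$1$ generate a semigroup containing at least $r$ degrees. This is an equivalent
condition: in one direction take $S$ to be that semigroup, and in the other consider
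the weights lying in~$S$. The advantage of~\eqref{eq:count} is that deleting a weight
together with an equal degree lowers both sides by the same amount.

\begin{proposition}\label{prop:regular}
If $X$ is smooth and well formed, then its weights and degrees form a strictly
regular pair.
\end{proposition}

\begin{proof}
Given $S$ as in Definition~\ref{def:regular}, put $I=\{i\mid a_i\in S\}$; we may assume
that $I\ne\varnothing$. Every nonconstant monomial in the variables $x_i$, $i\in I$, has
degree in~$S$. So $f_j$ vanishes on $\PP_I$ whenever $d_j\notin S$.
By Proposition~\ref{prop:standard}(i), the polynomials $f_j$ with $d_j\in S$ therefore
have no common zero on~$\PP_I$. Their number must then exceed $\dim\PP_I=\#I-1$.
\end{proof}

\section{Weights and degrees}\label{sec:arithmetic}

Fix a strictly regular pair with weights $a_1\ge\ldots\ge a_s\ge2$, and assume that no
weight equals a degree. Let $d_1\ge\ldots\ge d_l$ be those degrees of the pair that are
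composite. For $0\le i\le s$ and $0\le j\le l$, put
\[
 P_i=a_1\cdots a_i,\qquad Q_j=d_1\cdots d_j.
\]

\begin{theorem}\label{thm:packing}
The (possibly empty) sets
\[
 B_j=\{i\in\{1,\ldots,s\}\mid Q_{j-1}\le P_{i-1}<Q_j\},\qquad j=1,\ldots,l,
\]
form a partition of $\{1,\ldots,s\}$, and $\sum_{i\in B_j}a_i\le d_j$ for each~$j$.
\end{theorem}

The proof rests on one lemma.

\begin{lemma}\label{lem:products}
Let $1\le i\le s$, and let $d_1,\ldots,d_t$ be the composite degrees that are at
least~$2a_i$. Then $P_i$ divides~$Q_t$.
\end{lemma}

\begin{proof}
For $q\ge2$, let $\alpha(q)$ and $\delta(q)$ count the multiples of $q$ among
$a_1,\ldots,a_i$ and among $d_1,\ldots,d_t$, respectively. Let $S$ consist of all nonempty
sums, with repetitions allowed, of the weights counted by~$\alpha(q)$.
By~\eqref{eq:count}, at least $\alpha(q)$ degrees lie in~$S$. Such a degree is not a
weight, so it is a sum of two or more terms. Hence it is at least~$2a_i$, and it is a
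multiple of $q$ larger than~$q$, in particular composite. Thus $\alpha(q)\le\delta(q)$.
The lemma follows, since a prime $p$ occurs in $P_i$ with exponent
$\sum_{r\ge1}\alpha(p^r)$ and in $Q_t$ with exponent $\sum_{r\ge1}\delta(p^r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:packing}]
For $i$ and $t$ as in Lemma~\ref{lem:products}, we have $Q_0\le P_{i-1}<P_i\le Q_t$.
So $i$ belongs to exactly one set $B_j$, and $j\le t$, which means that $a_i\le d_j/2$.
This proves the first assertion, and also the second one when $\#B_j\le2$.

Let $\#B_j\ge3$. Since the $P_i$ increase, $B_j=\{m,m+1,\ldots,n\}$ with $n\ge m+2$.
Put $u=a_m\cdots a_{n-2}$ and $v=a_{n-1}$. Then $u\ge v\ge2$ and
\[
 uv=\frac{P_{n-1}}{P_{m-1}}<\frac{Q_j}{Q_{j-1}}=d_j.
\]
A sum of integers greater than $1$ is at most their product, and $a_n\le v$. Hence
\[
 \sum_{i\in B_j}a_i\le u+2v=uv+2-(u-2)(v-1).
\]
If $u\ge3$, the right-hand side is at most $uv+1\le d_j$. Otherwise $u=v=2$ and the
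right-hand side is~$6$, while $d_j\ge6$ because $d_j$ is composite and exceeds $uv=4$.
\end{proof}

\begin{remark}
The success of the greedy algorithm, which is the assertion of~\cite[Theorem 3.1]{PS},
follows as well. That algorithm goes through all the degrees from the largest down and
gives each one as many of the next weights as will fit. Our blocks are consecutive
intervals arranged in the same order, if the non-composite degrees are given empty blocks.
Suppose that before some step the algorithm has used every weight in our earlier blocks.
Then the unused part of our current block is next in line and fits, so the algorithm takes
it. Thus the algorithm never falls behind, and it uses all the weights.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

It remains to deal with the weights that equal~$1$ or coincide with a degree.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
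By Proposition~\ref{prop:regular}, the weights and degrees of $X$
satisfy~\eqref{eq:count}. As long as some remaining weight $a_i$ equals some remaining
degree~$d_j$, delete both and put $B_j=\{i\}$. Then set aside the remaining weights
equal to~$1$. These operations preserve~\eqref{eq:count}, so Theorem~\ref{thm:packing}
applies to the pair that is left. It supplies a block for each remaining composite degree;
the other remaining degrees get empty blocks.

In the original numbering, we now have disjoint sets $B_1,\ldots,B_k\subset\{0,\ldots,N\}$
with
\[
 e_j=d_j-\sum_{i\in B_j}a_i\ge0,\qquad j=1,\ldots,k.
\]
Every index outside these sets has weight~$1$, so the number of such indices is
\[
 \sum_{i=0}^N a_i-\sum_{j=1}^k(d_j-e_j)=i_X+e_1+\ldots+e_k.
\]
Since $i_X\ge0$ by Proposition~\ref{prop:standard}(ii), we can form disjoint sets
$I_1,\ldots,I_k$ by adding $e_j$ of these indices to~$B_j$. The result is a nef-partition
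whose residual block consists of $i_X$ indices of weight~$1$. By the same proposition,
this block is nonempty if $X$ is Fano and empty if $X$ is Calabi--Yau.
\end{proof}

\begin{remark}
In~\cite[Example 1.7]{Ovc}, the weights greater than $1$ are $15,10,6$ and the degrees
are $30,25,21,16$. Here $(P_0,P_1,P_2)=(1,15,150)$ and $(Q_1,Q_2)=(30,750)$, so the
rule~\eqref{eq:rule} sends $15$ and $10$ to the degree~$30$, and $6$ to the degree~$25$.
The strictly regular pair with weights $2,2,2$ and degrees $5,4,4,4$ shows why prime
degrees are omitted: if $5$ were kept in~\eqref{eq:rule}, it would receive all three
weights.
\end{remark}

\medskip
\noindent\textbf{Use of AI.}
The argument and the text of this note were produced by an AI system.

\end{document}
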